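\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\dD}{\mathbb{D}}
\newcommand{\PF}{P_{\mathbb F}}
\newcommand{\Om}{\Omega}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{A Clark-Ocone formula in non-reflexive Banach spaces}
\author{Claude}
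\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a cylindrical Brownian motion with filtration $\mathbb F$. We establish the representation
$$F=\E(F)+\int_0^T \PF(DF)\,dW,\qquad F\in\dD^{1,p}(\Om;E),\quad 1\le p<\infty,$$
for a class of Banach spaces $E$ which contains the UMD spaces as well as non-reflexive spaces of Pisier and Xu. The class is defined by a growth condition involving the Ornstein-Uhlenbeck semigroup, and this condition is necessary up to a logarithmic factor. We also show that uniform convexity of $E$ is not sufficient.
\end{abstract}

\keywords{Clark-Ocone formula, Malliavin calculus, $\g$-radonifying operators, Pisier-Xu spaces, hypercontractivity, noise sensitivity}
\subjclass[2020]{Primary: 60H07; Secondary: 46B09, 60H05}
\maketitle

\section{Introduction}

The formula of Clark \cite{Clark} and Ocone \cite{Ocone} identifies the integrand in It\^o's representation theorem. For a Brownian functional $F\in\dD^{1,p}(\Om)$ it reads
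$$F=\E(F)+\int_0^T\E(D_sF|\F_s)\,dW_s,$$
the case $p=1$ being due to Karatzas, Ocone, and Li \cite{KOL}. Maas and van Neerven \cite{MN} proved it for random variables with values in a UMD space $E$. In the vector-valued case one has to show that the integrand is a random element of the space $\g(H,E)$ of $\g$-radonifying operators, and that it can be integrated. In \cite{MN} the first point follows from the boundedness of the adapted projection $\PF$, which rests on the vector-valued Stein inequality. The second follows from the boundedness of the stochastic integral \cite{NVW}.

Van Neerven recently showed that the Stein inequality is strictly weaker than the UMD property \cite{N3}, but that it implies superreflexivity \cite{N2}. Arguments based on it are therefore confined to superreflexive spaces. Our purpose is to show that the Clark-Ocone formula is not.

Let $A\Phi$ be the It\^o integrand of a random variable $\Phi$, let $(P_t)_{t\ge0}$ be the Ornstein-Uhlenbeck semigroup, and put
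\begin{equation}\label{eq:beta}
\beta_E(t):=\sup\big\{\E\|AP_t\Phi\|_{\g(H,E)}:\ \Phi\in L^\infty(\Om)\ot E,\ \|\Phi\|_\infty\le1\big\}.
\end{equation}
For UMD spaces this function is bounded \cite[Theorem 3.5]{NVW}. Theorem \ref{thm:CO} gives the Clark-Ocone formula for all $1\le p<\infty$, with a weak type estimate for $p=1$, as soon as
$$\beta_E(t)=O\big(t^{-1/2}(\log\tfrac1t)^{-a}\big)\quad(t\downarrow0)\qquad\text{for some }a>2.$$
Conversely, by Theorem \ref{thm:converse} the $L^p$-version of the formula for one $1<p<\infty$ forces $\beta_E(t)=O(t^{-1/2})$. Theorem \ref{thm:PX} verifies the sufficient condition for the non-reflexive spaces $X_q$, $2<q<\infty$, of Pisier and Xu \cite{PX}. On the other hand, the $L^p$-version fails in some uniformly convex spaces (Proposition \ref{prop:uc}). We do not close the logarithmic gap between the two conditions.

The spaces $X_q$ lie close to the borderline. Hypercontractivity and chaining give $\beta_{X_q}(t)=O(t^{-1/2})$, which is not enough. The improvement is obtained in Section \ref{sec:noise}. It comes from the fact that a long sequence of discrete decisions, made one after another along a Brownian path, is more sensitive to noise than hypercontractivity predicts, even if decisions may be revised.

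For arbitrary Banach spaces a Clark-Ocone formula in a scalar sense is due to Mayer-Wolf and Zakai \cite{MWZ}; see the discussion in \cite[Section 6]{MN}. The Malliavin calculus in UMD spaces was developed further in \cite{PV}, and a Poisson analogue of \cite{MN} is proved in \cite{DMN}.

\section{Preliminaries}

Let $E$ be a real Banach space, $\HH\ne\{0\}$ a separable real Hilbert space, and $H=L^2(0,T;\HH)$. We regard the $\HH$-cylindrical Brownian motion $W$ as a sequence of independent real Brownian motions on the canonical path space $(\Om,\P)$, with augmented filtration $\mathbb F=(\F_s)_{s\in[0,T]}$. We write $W(h)=\int_0^Th\,dW$ for $h\in H$. Further independent copies of $W$ are denoted by $W',W''$, and $\E',\E''$ are the corresponding partial expectations. Stopping times take values in $[0,T]\cup\{\infty\}$, with $\F_\infty=\F_T$. The positive constants $C,c$ may change from line to line.

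The space $\g(H,E)$ is the completion of $H\ot E$ in the norm
$$\Big\|\sum_i h_i\ot x_i\Big\|_\g^2=\E'\Big\|\sum_i W'(h_i)x_i\Big\|^2 .$$
Composition with a contraction of $H$ does not increase this norm \cite[Chapter 9]{HNVW}. A \emph{smooth} random variable is a finite sum of terms $f(W(h_1),\dots,W(h_n))\ot x$ with $f\in C_{\rm b}^\infty(\R^n)$. The Malliavin derivative $D$ maps such a term to $\sum_j\partial_jf(W(h_1),\dots,W(h_n))\,h_j\ot x$. It is closable from $L^p(\Om;E)$ to $L^p(\Om;\g(H,E))$ for every $E$ and $1\le p<\infty$ \cite[Section 3]{MN}, and $\dD^{1,p}(\Om;E)$ is the domain of the closure.

Since neither the adapted projection nor the stochastic integral is assumed to be bounded, we specify what the terms in the formula mean. For UMD spaces the following notions agree with those of \cite{MN,NVW}.

\begin{defn}
Let $F\in\dD^{1,1}(\Om;E)$. We say that $\PF(DF)$ \emph{exists} if there is a strongly measurable $Y:\Om\to\g(H,E)$ such that for all $x^*\in E^*$,
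$$\ip{Y,x^*}(s)=\E(D_s\ip{F,x^*}|\F_s)\quad\text{a.e. on }(0,T)\times\Om .$$
Such a $Y$ is unique, and we put $\PF(DF):=Y$.
\end{defn}

\begin{defn}\label{def:int}
A strongly measurable $Y:\Om\to\g(H,E)$ is \emph{stochastically integrable} if there are elementary adapted processes $Y_n$ such that $Y_n\to Y$ in $\g(H,E)$ and $\int_0^\cdot Y_n\,dW$ converges in $C([0,T];E)$, both in probability. The second limit is denoted by $\int_0^\cdot Y\,dW$. If both limits exist in $L^p$, then $Y$ is \emph{$L^p$-stochastically integrable}.
\end{defn}

Applying functionals shows that the integral does not depend on the sequence $(Y_n)$.

For $f\in L^2(\Om)$ let $Af\in L^2(\Om;H)$ be the adapted process with $f=\E f+\int_0^TAf\,dW$. Thus $\|Af\|_H^2$ is the total quadratic variation of the martingale of $f$. We extend $A$ to $L^2(\Om)\ot E$ by linearity. By the scalar Clark-Ocone formula, $AF=\PF(DF)$ for smooth $F$. The continuous martingale $(\E(F|\F_s))_{s\in[0,T]}$ is denoted by the bold letter $\mathbf F$, and $F^\star:=\|\mathbf F\|_{C([0,T];E)}$. Since quadratic variations are computed pathwise,
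\begin{equation}\label{eq:local}
AF=0\ \text{ almost surely on }\{F^\star=0\},\qquad F\in L^2(\Om)\ot E.
\end{equation}

For a bounded continuous real martingale $M$ and stopping times $\sigma\le\tau$, put $\ip M_\sigma^\tau=\ip M_{\tau\wedge T}-\ip M_{\sigma\wedge T}$. If $|M|\le a$ on $[\sigma,\tau)$, the energy inequality bounds the $n$-th conditional moment of this variable by $n!\,a^{2n}$. Hence
\begin{equation}\label{eq:exp}
\E\big(\exp(\ip M_\sigma^\tau/2a^2)\,\big|\,\F_\sigma\big)\le2 .
\end{equation}

\begin{lem}\label{lem:max}
Let $N\ge1$ and let $(M^i)$ be a family of at most $2^N$ continuous real martingales with $M^\star:=\max_i\sup_s|M^i_s|\le2$. Then for $r\ge2$,
$$\E\max_i\ip{M^i}_T^{r/2}\le C_rN^{r/2}\,\E(M^\star)^2 .$$
\end{lem}

\begin{proof}
Let $\sigma_k$ be the first time that $\max_i|M^i|\ge2^k$, and put $\xi_k=4^{-k}\max_i\ip{M^i}_{\sigma_{k-1}}^{\sigma_k}$. By \eqref{eq:exp}, $\E(e^{\xi_k/2}|\F_{\sigma_{k-1}})\le2^{N+1}$, so $\E\xi_k^{r/2}\le C_rN^{r/2}\P(M^\star\ge2^{k-1})$. Now apply Jensen's inequality to $\max_i\ip{M^i}_T\le\sum_{k\le2}4^k\xi_k$.
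\end{proof}

\section{The Ornstein-Uhlenbeck semigroup}

Put $W^\theta=\cos\theta\,W+\sin\theta\,W'$ and $U_\theta F(W)=\E'F(W^\theta)$. The Ornstein-Uhlenbeck semigroup is given by $P_t=U_\theta$, where $\theta\in[0,\pi/2)$ and $\cos\theta=e^{-t}$. We have $\theta\le\sqrt{2t}$, and $\theta\ge\sqrt t$ if $t\le1$. The operator $P_t$ commutes with $\E(\cdot|\F_s)$, so for bounded $F$ the martingale of $P_tF$ is $P_t\mathbf F$. In particular, $(P_tF)^\star\le P_tF^\star$.

We use two classical inequalities. Differentiating $F(W^\theta)$ in $\theta$, as in the argument of Maurey and Pisier \cite{P86}, gives for smooth $F$
\begin{equation}\label{eq:MP}
\E\|F(W^\theta)-F(W)\|\le\theta\,\E\|DF\|_\g .
\end{equation}
The second is a local form of Nelson's hypercontractivity theorem (cf.\ \cite[Section 5.5]{BGL}). For Borel $g\ge0$, $t>0$ and $k\ge1$, at every point of $\Om$,
\begin{equation}\label{eq:hyper}
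\big(P_t(P_{(k-1)t}g)^{k+1}\big)^{1/(k+1)}\le(P_{kt}g^2)^{1/2}.
\end{equation}
Indeed, given its starting point, the positions of the Ornstein-Uhlenbeck process at times $t$ and $kt$ have squared correlation $(e^{2t}-1)/(e^{2kt}-1)\le1/k$. This is Nelson's condition for the exponents $2$ and $k+1$.

The first lemma replaces the uniform bound in \eqref{eq:beta} by a local one.

\begin{lem}\label{lem:loc}
Let $\Phi\in L^\infty(\Om)\ot E$, let $t,\lambda>0$, and put $O=\{P_t(\Phi^\star)^4\le\lambda^4\}$. Then
$$\E\big(\one_O\|AP_t\Phi\|_\g\big)\le6\lambda\sum_{k\ge0}3^{-k}\beta_E(3^{-k}t).$$
\end{lem}

\begin{proof}
Assume $\P(O)>0$. Put $t_k=3^{-k}t$, $\lambda_k=3^{-k}\lambda$ and $\Phi_0=\Phi$. We construct bounded $\Phi_k$, all with values in one finite-dimensional subspace of $E$, such that
\begin{equation}\label{eq:ind}
P_{t_k}(\Phi_k^\star)^4\le\lambda_k^4\quad\text{on }O.
\end{equation}
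Suppose $\Phi_k$ is given. By \eqref{eq:ind}, $\|\E\Phi_k\|\le\lambda_k$. Stop the martingale of $\Phi_k$ when its norm reaches $6\lambda_k$, and call the final value $G_k$. Then $\|G_k\|\le6\lambda_k$ and
$$(\Phi_k-G_k)^\star\le2\Phi_k^\star\one_{\{\Phi_k^\star\ge6\lambda_k\}}\le(\Phi_k^\star)^2/(3\lambda_k).$$
Put $\Phi_{k+1}=P_{2t_{k+1}}(\Phi_k-G_k)$. On $O$, inequality \eqref{eq:hyper} with exponents $2$ and $4$ gives
$$\big(P_{t_{k+1}}(\Phi_{k+1}^\star)^4\big)^{1/4}\le\big(P_{t_k}(\Phi_k^\star)^4\big)^{1/2}/(3\lambda_k)\le\lambda_{k+1},$$
which completes the construction.

The series $G=\sum_kP_{t_k}G_k$ converges uniformly, and $P_t\Phi-\sum_{k<n}P_{t_k}G_k=P_{t_n}\Phi_n$. Since $(P_{t_n}\Phi_n)^\star\le\lambda_n$ on $O$, we have $(P_t\Phi-G)^\star=0$ there. By \eqref{eq:local}, $AP_t\Phi=\sum_kAP_{t_k}G_k$ on $O$. Finally, $\E\|AP_{t_k}G_k\|_\g\le6\lambda_k\beta_E(t_k)$.
\end{proof}

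We wish to apply this lemma when only the first moment of $\|DF\|_\g$ is known. For this we approximate $F$ by local medians.

\begin{lem}\label{lem:dec}
Let $F$ be smooth, with values in a finite-dimensional subspace $E_0$ of $E$, and let $t_j=2^{-j}$. There are $\Psi_j\in L^\infty(\Om;E_0)$ such that $F-\E F=\sum_{j\ge1}P_{t_j}\Psi_j$ in $L^2(\Om;E_0)$ and
$$\big\|\big(P_{t_j}(\Psi_j^\star)^4\big)^{1/4}\big\|_{L^\alpha(\Om)}\le C_\alpha2^{-j/2}\,\E\|DF\|_\g,\qquad\tfrac12\le\alpha<1 .$$
\end{lem}

\begin{proof}
Take a Borel version of $F$ with values in a compact set $S\subseteq E_0$. For $t>0$ choose a Borel function $F_t:\Om\to S$ such that $F_t(\omega)$ minimizes $x\mapsto(P_{14t}\|F-x\|^{1/4})(\omega)$ over $S$. By the triangle inequality for $\|\cdot\|^{1/4}$,
$$\|F_t-x\|^{1/4}\le2P_{14t}\|F-x\|^{1/4},\qquad x\in S.$$
Put $W_1=e^{-t}W+(1-e^{-2t})^{1/2}W'$, $W_2=e^{-14t}W_1+(1-e^{-28t})^{1/2}W''$, and $g=\|F(W_2)-F(W)\|$. Taking $x=F(W)$ we obtain
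$$\|F_t(W_1)-F(W)\|\le16(\E''g^{1/4})^4 .$$
Let $g^\star$ be the maximal function of $g$ for the filtration of $(W,W',W'')$. It is a function of $(W,W_2)$ only. Integrate the last inequality over the increments after time $s$. By the inequalities of Minkowski and Jensen, the right-hand side becomes at most $16(\E''(g^\star)^{1/4})^4$, for every $s$. Thus
$$\|\mathbf F_t(W_1)-\mathbf F(W)\|\le16\big(\E''(g^\star)^{1/4}\big)^4,$$
with the supremum norm on the left. For fixed $W$ we apply \eqref{eq:hyper} with $k=15$ and find
$$w_t:=\big(\E'\|\mathbf F_t(W_1)-\mathbf F(W)\|^4\big)^{1/4}\le16\big(\E'\E''(g^\star)^{1/2}\big)^2 .$$
Jensen's inequality, Doob's weak type inequality and \eqref{eq:MP} now give
$$\|w_t\|_\alpha\le16\|g^\star\|_\alpha\le C_\alpha\E g\le C_\alpha\sqrt t\,\E\|DF\|_\g .$$

Define $\Psi_1=F_{t_1}-\E F$ and $\Psi_j=F_{t_j}-P_{t_j}F_{t_{j-1}}$ for $j\ge2$. The $n$-th partial sum of the series is $P_{t_n}F_{t_n}-\E F$. These sums are uniformly bounded and $\|P_tF_t-F\|\le w_t$, which proves the convergence. Adding and subtracting $\mathbf F(\omega)$ shows that $(P_{t_j}(\Psi_j^\star)^4)^{1/4}(\omega)\le w_{t_j}(\omega)+w_{t_{j-1}}(\omega)$ for $j\ge2$. For $j=1$ the bound is $w_{t_1}+(F-\E F)^\star$, and the last term is estimated by Doob's inequality and \eqref{eq:MP} with $\theta=\pi/2$.
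\end{proof}

\section{A Clark-Ocone formula}

\begin{thm}[Clark-Ocone representation]\label{thm:CO}
Let $E$ be a Banach space such that $\beta_E(t)=O(t^{-1/2}(\log\frac1t)^{-a})$ as $t\downarrow0$, for some $a>2$. Let $1\le p<\infty$ and $F\in\dD^{1,p}(\Om;E)$. Then $\PF(DF)$ exists, is stochastically integrable, and
$$F=\E(F)+\int_0^T\PF(DF)\,dW .$$
If $p>1$, then $\PF(DF)$ is the only $L^p$-stochastically integrable process representing $F$ in this way. Moreover, with constants independent of $F$,
\begin{align}
\|\PF(DF)\|_{L^p(\Om;\g(H,E))}&\le C_p\|DF\|_{L^p(\Om;\g(H,E))}&&(p>1),\label{eq:Lp}\\
\sup_{\lambda>0}\lambda\,\P(\|\PF(DF)\|_\g>\lambda)&\le C\,\E\|DF\|_\g&&(p=1).\label{eq:weak}
\end{align}
\end{thm}

\begin{proof}
\emph{Step 1.} We claim that for each $\e>0$ there is a constant $C_\e$ such that all smooth $F$ satisfy
\begin{equation}\label{eq:prob}
\P(\|AF\|_\g>C_\e\E\|DF\|_\g)\le\e .
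\end{equation}
We may assume $\E\|DF\|_\g=1$. Choose $1<\kappa<a-1$ and $\frac12\le\alpha<1$ with $\alpha\kappa>1$. With $\Psi_j$ as in Lemma \ref{lem:dec} and $R>0$, let $O$ be the event that
$$\big(P_{t_j}(\Psi_j^\star)^4\big)^{1/4}\le Rj^\kappa2^{-j/2}\quad\text{for all }j\ge1 .$$
Then $\P(\Om\setminus O)\le CR^{-\alpha}$. Since $\beta_E$ is non-increasing, the assumed bound holds on all of $(0,\frac12]$, and Lemma \ref{lem:loc} gives
$$\E(\one_O\|AF\|_\g)\le\sum_j\E(\one_O\|AP_{t_j}\Psi_j\|_\g)\le CR\sum_jj^{\kappa-a}\le CR .$$
Take $R$ large and apply Markov's inequality to obtain \eqref{eq:prob}.

\emph{Step 2.} We use Burkholder's good-$\lambda$ method \cite{Bu}. Let $F$ be smooth, put $Z=\|DF\|_\g$, and let $\sigma$ be the first time that the continuous non-decreasing process $s\mapsto\|\one_{(0,s]}AF\|_\g$ exceeds $\lambda$. Given $\F_\sigma$, $F$ is a smooth function of the later increments of $W$, with derivative $\one_{(\sigma,T]}DF$ and It\^o integrand $\one_{(\sigma,T]}AF$. By \eqref{eq:prob} and the strong Markov property,
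$$\P\big(\|\one_{(\sigma,T]}AF\|_\g>C_\e\E(Z|\F_\sigma)\,\big|\,\F_\sigma\big)\le\e .$$
Consequently,
$$\P(\|AF\|_\g>2\lambda)\le\e\,\P(\|AF\|_\g>\lambda)+\P(C_\e Z^\star>\lambda).$$
All moments of $\|AF\|_\g$ are finite, so for $\e=2^{-p-1}$ the first term on the right can be absorbed. Doob's inequalities then give \eqref{eq:Lp} and \eqref{eq:weak} for smooth $F$.

\emph{Step 3.} Let $F_n\to F$ in $\dD^{1,p}(\Om;E)$ with $F_n$ smooth. By Step 2, $AF_n$ converges to some $Y$, and by Doob's inequalities $\mathbf F_n\to\mathbf F$. Both limits are in $L^p$ if $p>1$ and in probability if $p=1$. For $x^*\in E^*$, the processes $\ip{AF_n,x^*}$ converge to $\E(D_s\ip{F,x^*}|\F_s)$ in $L^1((0,T)\times\Om;\HH)$. Hence $Y=\PF(DF)$, and the estimates pass to the limit.

Each $F_n$ has finite-dimensional range, so $AF_n$ is $L^r$-stochastically integrable for all $1<r<\infty$, with integral process $\mathbf F_n-\E F_n$. A diagonal sequence of elementary processes shows that $Y$ is integrable in the asserted sense, with integral process $\mathbf F-\E F$. Uniqueness follows from the scalar case.
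\end{proof}

The exponent $\frac12$ in the hypothesis cannot be increased. In the proof we use Pisier's theorem \cite{P82}: a Banach space which does not contain the spaces $\ell^1_n$ uniformly is $K$-convex, that is, the projection onto the first Wiener chaos is bounded on $L^2(\Om;E)$.

\begin{thm}\label{thm:converse}
Let $1<p<\infty$. Suppose that $\PF(DF)$ exists and belongs to $L^p(\Om;\g(H,E))$ for all $F\in\dD^{1,p}(\Om;E)$. Then $E$ is $K$-convex and $\beta_E(t)=O(t^{-1/2})$.
\end{thm}

\begin{proof}
By the closed graph theorem,
\begin{equation}\label{eq:cg}
\|\PF(DF)\|_{L^p(\Om;\g(H,E))}\le C\|F\|_{\dD^{1,p}(\Om;E)} .
\end{equation}
Let $h_1,\dots,h_n\in H$ be orthonormal, and consider the $\ell^1(\{\pm1\}^n)$-valued random variable $F=(2^{-n}Z_u)_u$, where $Z_u=\prod_k(1+\frac12u_k\sin W(h_k))$. In $\ell^1$ the $\g$-norm is equivalent to the sum of the $H$-norms of the coordinates. As $\|F\|=1$ and $\|DZ_u\|_H\le\sqrt n\,Z_u$, we have $\|F\|_{\dD^{1,p}}\le C\sqrt n$.

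For $\lambda>1$, continuity of the martingale gives $\lambda\P(Z_u^\star\ge\lambda)=\E(Z_u\one_{\{Z_u^\star\ge\lambda\}})$. Hence $\E Z_u^\star\ge1+\E(Z_u\log Z_u)=1+cn$. By Davis's inequality $\E\|AZ_u\|_H\ge cn$, so $\E\|AF\|_\g\ge cn$. In view of \eqref{eq:cg}, $E$ does not contain the spaces $\ell^1_n$ uniformly, and so it is $K$-convex.

For $\Phi\in L^\infty(\Om)\ot E$ and $\cos\theta=e^{-t}$ we have $P_t\Phi\in\dD^{1,p}(\Om;E)$ and
$$(DP_t\Phi)h=(e^{2t}-1)^{-1/2}\,\E'\big(W'(h)\Phi(W^\theta)\big).$$
By $K$-convexity, $\|DP_t\Phi\|_\g\le Ct^{-1/2}\|\Phi\|_\infty$. Now apply \eqref{eq:cg}.
\end{proof}

\begin{rem}
The variables $Z_u$ also show that \eqref{eq:Lp} fails for $p=1$, even if $E=\R$.
\end{rem}

One might hope that $K$-convexity is also sufficient. It is not, because the formula implies the triangular contraction property, just as the Stein inequality does \cite[Proposition 3.7]{N1}. The example below is in the spirit of \cite{P10}.

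\begin{prop}\label{prop:uc}
There is a uniformly convex space $E$ for which the hypothesis of Theorem \ref{thm:converse} fails for every $1<p<\infty$.
\end{prop}

\begin{proof}
For $n\ge2$ let $E_n$ be the complex interpolation space with parameter $\frac12$ between two norms on the $n\times n$ matrices: the operator norm, and the Hilbert norm given by $\|a\|^2=(n\log n)^{-1}\sum(1+|i-j|)|a_{ij}|^2$. By interpolation, $E_n$ satisfies Clarkson's inequality with exponent $4$. Hence the $\ell^4$-sum $E$ of these spaces, regarded as a real space, is uniformly convex.

Suppose that \eqref{eq:cg} holds. Take unit vectors $h_1,h_1',\dots,h_n,h_n'\in H$ supported in consecutive time intervals, and put $g_i=W(h_i)$ and $g_j'=W(h_j')$. For $F=\sum_{i,j}g_ig_j'x_{ij}$ we have $(AF)h_j'=\sum_{i\le j}g_ix_{ij}$. Thus \eqref{eq:cg} and the Kahane-Khintchine inequalities give
$$\Big\|\sum_{i\le j}g_ig_j'x_{ij}\Big\|_{L^p(\Om;E)}\le C\Big\|\sum_{i,j}g_ig_j'x_{ij}\Big\|_{L^p(\Om;E)} .$$
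As $E$ has finite cotype, the Gaussians may be replaced by random signs \cite[Chapter 7]{HNVW}. Sign changes of rows and columns are isometries of $E_n$, so the triangular truncations are uniformly bounded on the spaces $E_n$.

The Hilbert matrix $(\one_{i\ne j}/(j-i))$ is bounded in both endpoint norms, hence in $E_n$. The functional $a\mapsto\sum a_{ij}$ has norms $n$ and $O(n\log n)$ at the endpoints, hence norm $O(n\sqrt{\log n})$ on $E_n$. But its value on the truncated Hilbert matrix is at least $cn\log n$, a contradiction.
\end{proof}

\section{Successive decisions under noise}\label{sec:noise}

This section concerns real-valued random variables only. Its goal is Proposition \ref{prop:sum}, an estimate for the square functions of partial sums.

Let $(\G_s)$ be the augmented filtration of $(W,W')$, let $\sigma$ be an $\mathbb F$-stopping time, and let $0<\theta\le\pi/2$. A \emph{$(\sigma,\theta)$-guess} is a random variable which is measurable with respect to $\G_\sigma$ together with the whole path $W^\theta$. For a finite family $B=(B_u)$ of events in $\F_T$ we put
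$$\Pi_\theta^\sigma(B)=\max_{\hat u}\P(B_{\hat u}|\G_\sigma),$$
the maximum being over all $(\sigma,\theta)$-guesses of the index. Thus $\Pi_\theta^0(B)=\E\max_uU_\theta\one_{B_u}$. By the strong Markov property, $\Pi^\sigma_\theta(B)$ is given by the same formula with the path up to time $\sigma$ frozen. In particular the maximum is attained, is $\F_\sigma$-measurable, and is non-increasing in $\theta$. For a random variable $\phi$ with finitely many values, $\Pi^\sigma_\theta(\phi)$ refers to the events $\{\phi=u\}$.

The first half of the next proof is the subadditivity argument of Kindler and O'Donnell \cite{KO}.

\begin{lem}\label{lem:amp}
Let $m,K\ge1$ be integers, $0<m\theta\le\pi/2$, and $\alpha>0$. Let $\sigma_0\le\dots\le\sigma_n$ be $\mathbb F$-stopping times, where $n\le K$. For $1\le i\le n$ let $\phi_i$ be $\F_{\sigma_i}$-measurable with finitely many values, and put $p_i=1-\Pi_{m\theta}^{\sigma_{i-1}}(\phi_i)$. Then the events $B_u=\{(\phi_1,\dots,\phi_n)=u,\ \sum_ip_i\ge\alpha K\}$ satisfy
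$$\Pi_\theta^{\sigma_0}(B)^2\le2\alpha^{-2}\exp(-\alpha^2K/4m).$$
\end{lem}

\begin{proof}
A tilde denotes evaluation at $W^\theta$ in place of $W$. Since $0\le U_\theta\le I$ on $L^2(\Om)$, every family of disjoint events satisfies
\begin{equation}\label{eq:two}
\Pi_\theta^0(B)^2\le\sum_u\|U_\theta\one_{B_u}\|_2^2\le\sum_u\P(B_u\cap\widetilde B_u).
\end{equation}
Let $\phi$ take finitely many values. Each pair $(W^{j\theta},W^{(j+1)\theta})$ has the law of $(W,W^\theta)$. Together with \eqref{eq:two} this gives
$$1-\Pi^0_{m\theta}(\phi)\le\P(\phi\ne\phi(W^{m\theta}))\le m\P(\phi\ne\tilde\phi)\le2m(1-\Pi_\theta^0(\phi)).$$
Freezing the past, we infer that $\Pi_\theta^{\sigma_{i-1}}(\phi_i)\le1-p_i/2m$. In the same way we may assume that $\sigma_0=0$.

Let $\tau_i=\sigma_i\vee\tilde\sigma_i$. On $\{\tau_{i-1}=\sigma_{i-1}\}$ we regard $\tilde\phi_i$ as a guess of $\phi_i$. On the complement we exchange the roles of $W$ and $W^\theta$. In both cases,
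$$\P(\phi_i=\tilde\phi_i|\G_{\tau_{i-1}})\le\exp(-p_i\tilde p_i/2m).$$
Hence $\prod_{i\le k}\one_{\{\phi_i=\tilde\phi_i\}}e^{p_i\tilde p_i/2m}$ is a supermartingale for $(\G_{\tau_k})$. With $\Gamma=\bigcup_uB_u\cap\widetilde B_u$ and $S=\sum_ip_i\tilde p_i$, it follows that
$$\P(\Gamma,\ S\ge\alpha^2K/2)\le\exp(-\alpha^2K/4m).$$
On the other hand, by the Cauchy-Schwarz inequality,
\begin{align*}
\E(\one_\Gamma S)=\sum_{u,i}\|U_\theta^{1/2}(p_i\one_{B_u})\|_2^2
&\ge\frac1K\sum_u\Big\|U_\theta^{1/2}\Big(\one_{B_u}\sum_ip_i\Big)\Big\|_2^2\\
&=\frac1K\,\E\Big(\one_\Gamma\sum_ip_i\sum_j\tilde p_j\Big)\ge\alpha^2K\,\P(\Gamma).
\end{align*}
As $S\le K$, this implies $\P(\Gamma,\ S\ge\alpha^2K/2)\ge\alpha^2\P(\Gamma)/2$. Conclude with \eqref{eq:two}.
\end{proof}

We shall apply this lemma on many scales of a tree. Let $N$ be an integer exceeding a sufficiently large absolute constant, and put
\begin{gather*}
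L=\lfloor(\log N)^{1/100}\rfloor,\quad K=L^{20},\quad m=L^{15},\quad\eta=e^{-L},\quad\delta=e^{-L^2},\\
\theta_k=\tfrac\pi2m^{-k},\quad n=\lceil N^{0.95}\rceil,\quad\ell=\lceil N^{0.05}\rceil .
\end{gather*}
Let $\bar h$ be the least integer with $K^{\bar h}\ge N^{0.9}$. Then $L^{99}\le\bar h\le L^{100}$.

Fix $t>0$ and random variables $\psi_1,\dots,\psi_{2^N}\ge0$ on $\Om$ with $\sum_i\psi_i\le1$, and put $\bar\mu=\E\sum_i\psi_i$. Consider the $2^\ell$-ary tree with root $\varnothing$ and levels $0,\dots,n$. We attach the $\psi_i$ to its leaves from left to right, and $0$ to the remaining leaves. We write $w\succeq v$ if $w$ equals or descends from $v$, and $w_j$ for the ancestor of $w$ at level $j$.

For a node $v$ let $\mu(v)$ be the martingale of $P_t\sum_{u\succeq v}\psi_u$, and let $\tau_v$ be the first time that $\mu(v)\ge\eta$. We say that $v$ \emph{becomes active} at time $\tau_v$, and that it is \emph{active} if $\tau_v<\infty$. These times are non-decreasing along each branch. By optional stopping, for every stopping time $\sigma$,
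\begin{equation}\label{eq:active}
\P(\sigma\le\tau_v<\infty|\F_\sigma)\le\mu_\sigma(v)/\eta .
\end{equation}
The sum of $\mu_\sigma(v)$ over a level equals $\mu_\sigma(\varnothing)\le1$. In particular, each level has on average at most $\bar\mu/\eta$ active nodes.

A level $j\ge1$ is \emph{fresh} for the leaf $u$ if $u_j$ is active and $\mu_{\tau_{u_{j-1}}}(u_j)\le\delta\eta$. A fresh level records a decision: a node which was unlikely when its parent became active has become active itself. We shall show that no branch has many fresh levels.

A \emph{window} of height $h\in\{0,\dots,\bar h\}$ is a set of levels $J=(a,b]\subseteq(0,n]$ with $a=iK^h$ and $b=(i+1)K^h$ for an integer $i$. If $h\ge1$, its \emph{parts} $J_1,\dots,J_K$ are the windows of height $h-1$ inside it, in increasing order. We call $J$ \emph{complete} for $u$ if $u_b$ is active, and then put
$$d_J(u)=|J|^{-1}\,\#\{w\succeq u_a:\ \text{the level of $w$ is in $J$ and }\tau_w\le\tau_{u_b}\}.$$
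The parts count disjoint subsets of the nodes counted by $J$. Hence
\begin{equation}\label{eq:dens}
d_J\ge1,\qquad\frac1K\sum_id_{J_i}\le d_J .
\end{equation}
A complete window of positive height is \emph{regular} if $|d_{J_i}/d_J-1|\le1/(4K)$ for all $i$.

By induction on the height we define the \emph{rank} $\rk_J(u)$ and a number $\rho_J(u)$, both in $\{-\infty,0,1,2,\dots\}$. For complete $J$ the rules are:
\begin{enumerate}[\rm(i)]
\item If $J$ consists of one fresh level, then $\rk_J=0$.
\item If $J$ is regular, then $\rk_J$ is $1$ plus the $(K/L)$-th largest of $\rho_{J_1},\dots,\rho_{J_K}$.
\item $\rho_J$ is the largest $k\ge0$ such that the windows $J'\subseteq J$ with $\rk_{J'}\ge k$ cover at least $\eta^4|J|$ levels.
\end{enumerate}
In all other cases the value is $-\infty$. Both quantities depend on $u$ only through $u_b$ and are $\F_{\tau_{u_b}}$-measurable. The next two lemmas say that windows of high rank are hard to guess, and that they cover most fresh levels.

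\begin{lem}\label{lem:guess}
Let $J=(a,b]$ be a window, $k\ge0$, and $\theta_k\le\theta\le\pi/2$. For every $\mathbb F$-stopping time $\sigma$ and every leaf-valued $(\sigma,\theta)$-guess $\hat u$,
$$\P\big(\rk_J(\hat u)\ge k,\ \tau_{\hat u_a}\ge\sigma\,\big|\,\G_\sigma\big)\le\delta\mu_\sigma(\varnothing)/\eta .$$
\end{lem}

\begin{proof}
Fix $v$ at level $a$ and put $B_u=\{\rk_J(u)\ge k\}$ for the leaves $u\succeq v$. It suffices to prove
\begin{equation}\label{eq:goal}
\Pi_{\theta_k}^{\tau_v}(B)\le\delta .
\end{equation}
Indeed, on $\{\sigma\le\tau_v\}$ the guess $\hat u$ agrees with a $(\tau_v,\theta)$-guess, and we can sum over $v$ using \eqref{eq:active}.

We use induction on the height, for all $k$ simultaneously. At height $0$ only $k=0$ matters. Since $\theta_0=\pi/2$, the left-hand side of \eqref{eq:goal} is $\max_u\P(B_u|\F_{\tau_v})$, which is at most $\delta$ by freshness and \eqref{eq:active}. At positive height the rank is never $0$, so we may assume $k\ge1$. Write $J_i=(a_{i-1},a_i]$ and $l=|J|/K$.

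\emph{Step 1: following a regular branch.} Fix $x>0$. For $0\le i<K$ let $\varsigma_i$ be the first time at which some node $w\succeq v$ at level $a_i$ has at least $x$ descendants, with levels in $J_{i+1}$, that have become active. Let $\phi_i$ be the leftmost such $w$, or a fixed node at that level if $\varsigma_i=\infty$. Put $\sigma_{-1}=\tau_v$ and $\sigma_i=\sigma_{i-1}\vee\varsigma_i$.

Suppose that $J$ is regular for $u\succeq v$ and that
\begin{equation}\label{eq:x}
\tfrac14ld_J(u)<x\le\tfrac12ld_J(u).
\end{equation}
By time $\tau_{u_{a_{i+1}}}$ the node $u_{a_i}$ has $ld_{J_{i+1}}\ge x$ such descendants. Those of any other $w$, up to time $\tau_{u_b}$, are counted by $J$ but by none of its parts. By regularity there are at most $ld_J/4<x$ of them. Therefore
\begin{equation}\label{eq:follow}
\phi_i=u_{a_i},\qquad\tau_{u_{a_i}}\le\sigma_i\le\tau_{u_{a_{i+1}}}\qquad(0\le i<K).
\end{equation}

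\emph{Step 2: a single part.} For $1\le i<K$ let $\chi_i$ be the indicator of the $\F_{\sigma_i}$-measurable event
$$\{\rho_{J_i}(\phi_i)\ge k-1,\quad\sigma_{i-2}\le\tau_{(\phi_i)_{a_{i-1}}},\quad\tau_{\phi_i}\le\sigma_i\}.$$
Put $\pi_i=\E(\chi_i|\F_{\sigma_{i-2}})$ and $p_i=1-\Pi_{\theta_{k-1}}^{\sigma_{i-2}}(\phi_i)$. Take an optimal $(\sigma_{i-2},\theta_{k-1})$-guess of $\phi_i$ and extend it to a leaf $\hat w$. If this guess is right and $\chi_i=1$, then at least $\eta^4l$ levels are covered by windows $J'=(a',b']\subseteq J_i$ with $\rk_{J'}(\hat w)\ge k-1$ and $\tau_{\hat w_{a'}}\ge\sigma_{i-2}$. The total length of all windows in $J_i$ is at most $\bar hl$. By the induction hypothesis and Markov's inequality, this event has conditional probability at most $\bar h\delta\eta^{-5}\le1/(90L)$. Hence
\begin{equation}\label{eq:pi}
p_i\ge\pi_i-1/(90L).
\end{equation}

\emph{Step 3: combining the parts.} All probabilities are now conditional on $\G_{\tau_v}$, and $\hat u\succeq v$ is a $(\tau_v,\theta_k)$-guess. Let $\sum'$ denote summation over the indices $1\le i<K$ of one fixed parity. Successive conditioning gives $\E\exp\sum'(\chi_i-2\pi_i)\le1$. So, outside an event of probability $e^{-K/9L}$, the inequality $\sum'\chi_i\ge K/(3L)$ implies $\sum'\pi_i\ge K/(9L)$, and by \eqref{eq:pi} also $\sum'p_i\ge K/(10L)$. Lemma \ref{lem:amp} with $\theta=\theta_k$ and $\alpha=1/(10L)$ yields
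\begin{equation}\label{eq:par}
\P\Big(\phi_i=\hat u_{a_i}\text{ for all }i,\ {\sum}'\chi_i\ge\frac K{3L}\Big)\le e^{-K/9L}+15Le^{-L^3/800}.
\end{equation}

By \eqref{eq:active} and Markov's inequality, outside an event of probability $\delta/2$ we have $d_J(u)\le2/(\eta\delta)$ for all $u\succeq v$ for which $J$ is complete. Then \eqref{eq:x} holds for one of the values $x=2^jl/4$, $1\le j\le2L^2$. If $B_{\hat u}$ occurs, then for the corresponding $x$, rule (ii) and \eqref{eq:follow} give $\sum_i\chi_i\ge K/L-1$. Thus the event in \eqref{eq:par} occurs for one of the two parities. It follows that
$$\P(B_{\hat u})\le\delta/2+4L^2\big(e^{-K/9L}+15Le^{-L^3/800}\big)\le\delta .\qedhere$$
\end{proof}

\begin{lem}\label{lem:cover}
Let $J$ be a window of height $\bar h$ which is complete for $u$. All but at most $\eta^3|J|d_J(u)$ of its fresh levels lie in a window of rank at least $0.8\,\bar h$.
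\end{lem}

\begin{proof}
The Brownian path is fixed in this proof. Choose $j\in J$ uniformly at random, and let $\{j\}=J^0\subset\dots\subset J^{\bar h}=J$ be the windows containing it. We discard three events.

(a) At least $\bar h/10$ of $J^1,\dots,J^{\bar h}$ are not regular. Write $\sqrt z=\frac12(1+z-(\sqrt z-1)^2)$ and use \eqref{eq:dens}. This shows that, given $J^h$, the mean of $(d_{J^{h-1}}/d_{J^h})^{1/2}$ is at most $1$, and at most $1-1/(288K^3)$ if $J^h$ is not regular. Since $d_{J^0}\ge1$, the event has probability at most $d_J^{1/2}\exp(-\bar h/(2880K^3))$.

(b) For at least $\bar h/10$ values of $h$, $\rho_{J^{h-1}}$ strictly exceeds the $(K/L)$-th largest value of $\rho$ among the parts of $J^h$. Given $J^h$, this happens with probability less than $1/L$. So the event has probability at most $2^{\bar h}L^{-\bar h/10}$.

(c) $\rk_{J^{h'}}>\rho_{J^h}$ for some $h'\le h$. By rule (iii) this has probability at most $(\bar h+1)\eta^4$.

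The three probabilities add up to at most $\eta^3d_J$. Suppose that $j$ is fresh and none of the events occurs. Put $k_h=\max_{h'\le h}\rk_{J^{h'}}$. Then $k_0=0$ and $\rho_{J^h}\ge k_h$ for all $h$. For at least $0.8\,\bar h$ values of $h$, rule (ii) gives $k_h\ge1+\rho_{J^{h-1}}\ge1+k_{h-1}$. Hence $k_{\bar h}\ge0.8\,\bar h$.
\end{proof}

\begin{prop}\label{prop:sum}
There is an absolute constant $C$ with the following property. If $N\ge1$, $t\ge N^{-1.05}$, and $\psi_1,\dots,\psi_{2^N}\ge0$ satisfy $\sum_i\psi_i\le1$, then
$$\E\max_k\Big\|AP_t\sum_{i\le k}\psi_i\Big\|_H^2\le CN\exp\big(-(\log N)^{1/100}\big)\,\E\sum_i\psi_i .$$
\end{prop}

Without $P_t$ the order $N$ is attained, by the indicators of the atoms generated by $N$ successive signs; compare Geiss \cite{Geiss}.

\begin{proof}
For bounded $N$ the estimate follows from Lemma \ref{lem:max} and Doob's inequality. So let $N$ be large.

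\emph{Step 1: counting fresh levels.} Let $f(u)$ be the number of fresh levels of $u$. At most $K^{\bar h}$ of them lie outside the complete windows of height $\bar h$. With $\bar k=\lceil0.8\,\bar h\rceil$, Lemma \ref{lem:cover} gives
$$f(u)\le K^{\bar h}\one_{\{\tau_\varnothing<\infty\}}+\eta^3\#\{v\ne\varnothing\text{ active}\}+\sum_J|J|\one_{\{\rk_J(u)\ge\bar k\}} .$$
If $\cos\theta=e^{-t}$, then $\theta\ge N^{-0.525}\ge\frac\pi2N^{-0.54}\ge\theta_{\bar k}$. By \eqref{eq:active} and Lemma \ref{lem:guess}, every $(0,\theta)$-guess $\hat u$ satisfies
$$\E f(\hat u)\le\big(K^{\bar h}+\eta^3n+(\bar h+1)n\delta\big)\bar\mu/\eta\le3\eta^2n\bar\mu .$$
In other words, $\E\max_uP_tf(u)\le3\eta^2n\bar\mu$.

Stop at the first time that a node with $k\ge1$ fresh levels on its branch becomes active. That node then has mass at least $\eta$. By optional stopping,
$$\eta\,\P(\max_uf(u)\ge k)\le\E\sum_u\one_{\{f(u)\ge k\}}P_t\psi_u .$$
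Summing over $k$ and using the symmetry of $P_t$, we obtain
\begin{equation}\label{eq:fresh}
\E\max_uf(u)\le\eta^{-1}\E\sum_u\psi_uP_tf(u)\le3\eta n\bar\mu .
\end{equation}

\emph{Step 2: the square function.} For a node $v$ let $M^v$ be the sum of $\mu(u)$ over all leaves $u$ up to and including the last leaf below $v$. We must estimate $\max_u\ip{M^u}_T$. For a node $w$ with parent $v$ put $Y_w=\ip{M^w}_{\tau_v}^{\infty}$, which vanishes unless $v$ is active. Splitting time at the $\tau_{u_j}$ gives
\begin{equation}\label{eq:split}
\ip{M^u}_T\le\ip{M^u}_0^{\tau_\varnothing}+2R_u+2\sum_{j=1}^nY_{u_j},\qquad R_u:=\sum_{j=1}^n\ip{M^{u_j}-M^u}_{\tau_{u_{j-1}}}^{\tau_{u_j}} .
\end{equation}
We show that each term, maximized over the at most $2^{4N}$ leaves, has mean $O(\eta N\bar\mu)$.

For the first term, Lemma \ref{lem:max} and Doob's weak type inequality give the bound $CN\,\E\min(\eta,\sup_s\mu_s(\varnothing))^2\le C\eta N\bar\mu$.

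For the second, note that $0\le M^{u_j}-M^u\le\mu(u_j)<\eta$ before time $\tau_{u_j}$. By \eqref{eq:exp}, $\E(\exp(R_u/2\eta^2)|\F_{\tau_\varnothing})\le2^n$. Hence $\E\max_uR_u\le C\eta^2N\,\P(\tau_\varnothing<\infty)\le C\eta N\bar\mu$.

For the third, call a child $w$ of an active node $v$ \emph{heavy} if $\mu_{\tau_v}(w)>\delta\eta$. Each active node has at most $1/(\delta\eta)$ heavy children. If $u_{j-1}$ is active, then $u_j$ is heavy, or $j$ is fresh, or $u_j$ is the first inactive node of the branch. Therefore
$$\sum_jY_{u_j}\le\sum_{w\text{ heavy}}Y_w+\sum_w(Y_w-2\ell)_++2\ell\big(f(u)+\one_{\{\tau_\varnothing<\infty\}}\big).$$
Given $\F_{\tau_v}$, the mean of $Y_w$ is at most $1$, and by \eqref{eq:exp} that of $(Y_w-2\ell)_+$ is at most $4e^{-\ell}$. Each node has $2^\ell$ children. By \eqref{eq:active} and \eqref{eq:fresh},
$$\E\max_u\sum_jY_{u_j}\le\Big(\frac n{\delta\eta^2}+\frac{4n}\eta+6\eta\ell n+\frac{2\ell}\eta\Big)\bar\mu\le C\eta N\bar\mu .\qedhere$$
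\end{proof}

\section{Extension to non-reflexive spaces}

Let $x=(x_s)$ be a sequence or path in a normed space, with $x_0=0$. For $I=[s,s']$ put $x(I)=x_{s'}-x_s$. Below, $(I_i)$ ranges over finite families of non-overlapping intervals. Let $\Var_r(x)=\sup(\sum_i|x(I_i)|^r)^{1/r}$, and let $\mathcal N(x,\lambda)$ be the largest size of a family with $|x(I_i)|>\lambda$ for all $i$.

For $2<q<\infty$ let $X_q$ be the completion of the eventually constant real sequences $(x_s)_{s\ge0}$ with $x_0=0$ under
$$\|x\|_{X_q}^q=\int_0^\infty\lambda^{q-2}\sup_{(I_i)}\sum_i(|x(I_i)|-\lambda)_+\,d\lambda .$$
The right-hand side is convex and $q$-homogeneous, so this defines a norm. The supremum lies between $\lambda\mathcal N(x,2\lambda)$ and $\int_\lambda^\infty\mathcal N(x,\lambda')\,d\lambda'$. Hence
$$\|x\|_{X_q}^q\eqsim[x]_q^q:=\sum_{k\in\mathbb Z}2^{kq}\mathcal N(x,2^k).$$
We use $[x]_q$ for vector-valued sequences as well.

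Up to isomorphism, $X_q$ is the real interpolation space $(v_1,\ell^\infty)_{1-1/q,q}$, where $v_1$ is the space of sequences of bounded variation. Pisier and Xu \cite{PX} proved that it has type $2$. We need neither fact. The space is not reflexive: the vectors $\one_{[n,\infty)}$, $n\ge1$, and the functionals $x\mapsto x_s$ are uniformly bounded, and the two iterated limits of their pairing are $0$ and $1$.

The first lemma is a version of the Marcinkiewicz interpolation theorem.

\begin{lem}\label{lem:interp}
Let $1<r_0<q<r_1<\infty$. Let $S$ be a linear map from bounded random sequences of a fixed finite length to random sequences, possibly on another probability space. Suppose that $\E\Var_r(Sy)^r\le B^r\,\E\Var_1(y)$ for $r=r_0,r_1$ whenever $\max_s|y_s|\le1$. Then $\E[Sx]_q^q\le CB^q\,\E[x]_q^q$, with $C$ depending only on $r_0,q,r_1$.
\end{lem}

\begin{proof}
Assume $B=1$. Let $x^{(k)}$ start at $0$, stay constant as long as it is within $2^k$ of $x$, and otherwise jump to the current value of $x$. It has at most $\mathcal N(x,2^k)$ jumps. Put $y_k=2^{-k-2}(x^{(k)}-x^{(k+1)})$. Then $|y_k|\le1$, $\Var_1(y_k)\le4\mathcal N(x,2^k)$, and $x=\sum_k2^{k+2}y_k$ uniformly. By the hypothesis, $S$ can be applied term by term.

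To estimate $\mathcal N(Sx,2^j)$ we split the sum at $k=j$. We use $\mathcal N(z,\lambda)\le(\Var_r(z)/\lambda)^r$ with $r=r_1$ for the lower part and $r=r_0$ for the upper part. With $c_k=2^{kq}\E\mathcal N(x,2^k)$ this gives
$$2^{jq}\E\mathcal N(Sx,2^j)\le C\Big(\sum_{k\le j}2^{(k-j)(1-\frac q{r_1})}c_k^{\frac1{r_1}}\Big)^{r_1}+C\Big(\sum_{k>j}2^{(k-j)(1-\frac q{r_0})}c_k^{\frac1{r_0}}\Big)^{r_0}.$$
Sum over $j$ and apply Young's inequality.
\end{proof}

To check the hypothesis we parametrize by mean variation, as in the argument of Christ and Kiselev \cite{CK}. Given a finite random sequence $y$ with $V=\E\Var_1(y)$, place $y_s$ at the point $\sum_{i\le s}\E|y_i-y_{i-1}|$, interpolate linearly, and keep the path constant after $V$. For every interval $Q$ we then have
\begin{equation}\label{eq:param}
\E\Var_1(y|_Q)=v(Q):=|Q\cap[0,V]| .
\end{equation}
Let $\mathscr D_k$ be the set of closed dyadic intervals of length $2^{-k}$ in $[0,\infty)$. For a path $z$ and an interval $Q$ with left endpoint $s$, put
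$$\osc(Q,N)=\max_{1\le i\le2^N}|z_{s+i2^{-N}|Q|}-z_s| .$$

\begin{lem}\label{lem:chain}
Let $r>1$ and let $z$ be a continuous random path on $[0,\infty)$ which is constant after $V$. Suppose that $\E|z(I)|^{3r}\le C_0$ for all intervals $I$, and that $\E\osc(Q,N)^r\le w(k,N)v(Q)$ for $Q\in\mathscr D_k$ and $k,N\ge1$. Then, with $C$ depending only on $r$ and $C_0$,
$$\|\Var_r(z)\|_{L^r}\le CV^{1/r}\Big(1+\sum_{N=1,2,4,\dots}\Big(\sum_{i\ge1}w(iN,N)\Big)^{1/r}\Big).$$
\end{lem}

\begin{proof}
Each interval in $[0,V]$ splits into at most two intervals of length less than $1$ and at most one with integer endpoints. Intervals of the latter kind occur only if $V\ge1$. A family of them satisfies
$$\sum_i|z(I_i)|^r\le V+\sum_I(|z(I)|^r-|I|)_+\le V+\sum_I|I|^{-2}|z(I)|^{3r},$$
where $I$ runs over all such intervals in $[0,V]$. The right-hand side has mean at most $CV$.

Now let $I=[s,s']$ with $2^{-k_0}\le|I|<2^{1-k_0}$ and $k_0\ge1$. Let $k_l$ be the least multiple of $2^l$ with $k_l\ge k_0$, so that $k_{l+1}\le k_l+2^l$. Round $s$ and $s'$ down to multiples of $2^{-k_l}$. The increment of $z$ between consecutive roundings of an endpoint is at most $\osc(Q,2^l)$, for some $Q\in\mathscr D_{k_l}$ containing that endpoint. The interval between the two initial roundings consists of at most two members of $\mathscr D_{k_0}$.

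Each $Q$ used here meets $I$ and is not longer than $I$, so it is used by at most three intervals of a family. By Minkowski's inequality, a family of intervals of length less than $1$ satisfies
$$\Big(\sum_i|z(I_i)|^r\Big)^{1/r}\le C\sum_{N=1,2,4,\dots}\Big(\sum_{i\ge1}\sum_{Q\in\mathscr D_{iN}}\osc(Q,N)^r\Big)^{1/r}.$$
Take $L^r$-norms and use $\sum_{Q\in\mathscr D_k}v(Q)=V$.
\end{proof}

\begin{lem}\label{lem:restricted}
Let $r>2$ and $0<t\le\frac12$, and let $y$ be a finite sequence of real random variables on $\Om$ with $y_0=0$ and $|y_s|\le1$. Then the $H$-valued sequence $z=AP_ty$ satisfies
$$\|\Var_r(z)\|_{L^r}\le C_rt^{-1/2}\exp\big(-c_r(\log\tfrac1t)^{1/100}\big)\,(\E\Var_1(y))^{1/r}.$$
\end{lem}

\begin{proof}
Parametrize as in \eqref{eq:param}. The increments of $z$ have bounded moments by \eqref{eq:exp}. Fix $Q\in\mathscr D_k$ and $N\ge1$, and put $\nu=\Var_1(y|_Q)$ and $v=\E\nu\le2^{-k}$. The increments of $y$ in $Q$ are dominated by $g=\min(2,\nu)$. Nelson's theorem gives
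$$\|P_tg\|_2^2\le\|g\|_{1+e^{-2t}}^2\le2v^{1+t/2}.$$
By Lemma \ref{lem:max} and Doob's inequality, for $\varrho\ge2$,
\begin{equation}\label{eq:osc1}
\E\osc(Q,N)^\varrho\le C_\varrho N^{\varrho/2}v^{1+t/2}.
\end{equation}

Suppose next that $N\ge t^{-0.96}$, so that $t\ge N^{-1.05}$. Put $\e_N=\exp(-(\log N)^{1/100})$ and $G=\{\nu\le\e_N^{-1/2}\}$. Apply Proposition \ref{prop:sum} to the positive parts, and to the negative parts, of the $2^N$ consecutive increments of $\e_N^{1/2}\one_Gy$ in $Q$. This shows that $\one_Gy$ contributes at most $CN\e_N^{1/2}v$ to $\E\osc(Q,N)^2$. By Lemma \ref{lem:max}, the remainder contributes at most $CN\P(\Om\setminus G)\le CN\e_N^{1/2}v$. Combining this with \eqref{eq:osc1} for $\varrho=2r-2$, by the Cauchy-Schwarz inequality, we get
$$\E\osc(Q,N)^r\le CN^{r/2}\e_N^{1/4}2^{-kt/4}v .$$
By \eqref{eq:osc1}, the same holds for $N<t^{-0.96}$ if we put $\e_N=1$ there.

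The sum in Lemma \ref{lem:chain} is therefore at most
$$Ct^{-1/2}\sum_{N=1,2,4,\dots}\e_N^{1/4r}\,(Nt)^{1/2}(2^{Nt/4}-1)^{-1/r}.$$
Since $r>2$, the series without the factors $\e_N^{1/4r}$ is bounded uniformly in $t$, and its terms with $N<t^{-0.96}$ add up to $O(t^{0.04(1/2-1/r)})$. In the remaining terms, $\e_N^{1/4r}\le\exp(-c_r(\log\frac1t)^{1/100})$.
\end{proof}

\begin{thm}[Clark-Ocone representation, non-reflexive version]\label{thm:PX}
For $2<q<\infty$ there are constants $C,c>0$ such that
$$\beta_{X_q}(t)\le Ct^{-1/2}\exp\big(-c(\log\tfrac1t)^{1/100}\big),\qquad0<t\le\tfrac12 .$$
Consequently, all conclusions of Theorem \ref{thm:CO} hold for the non-reflexive space $X_q$. In particular, for $1\le p<\infty$ and $F\in\dD^{1,p}(\Om;X_q)$,
$$F=\E(F)+\int_0^T\PF(DF)\,dW .$$
\end{thm}

\begin{proof}
By approximation it suffices to consider bounded $\Phi$ whose values are sequences that are constant from a fixed index onwards. Let $z=(AP_t\Phi_s)_s$, and fix $2<r_0<q<r_1$. By Lemmas \ref{lem:interp} and \ref{lem:restricted},
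$$(\E[z]_q^q)^{1/q}\le Ct^{-1/2}\exp\big(-c(\log\tfrac1t)^{1/100}\big)\|\Phi\|_{L^q(\Om;X_q)} .$$
Moreover, $\|AP_t\Phi\|_\g^q\le C\,\E'[(W'(z_s))_s]_q^q$. It remains to show that every deterministic finite sequence $z$ in $H$ with $z_0=0$ satisfies
$$\E'[(W'(z_s))_s]_q^q\le C[z]_q^q .$$
This estimate goes back to \cite{PX}, and it also follows from the lemmas above. Indeed, let $y$ be a deterministic sequence in the unit ball of $H$, parametrized as in \eqref{eq:param}. The increments of the Gaussian path $W'(y)$ have bounded moments, and its total variation on $Q$ has $L^r$-norm at most $C_rv(Q)$. So Lemma \ref{lem:chain} applies with $w(k,N)=C2^{-k(r-1)}$ and gives $\E'\Var_r(W'(y))^r\le C\Var_1(y)$. Lemma \ref{lem:interp} completes the proof.
\end{proof}

\end{document}
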